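\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{On the hardness of guessing the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove hardness results for predicting the M\"obius function which make no assumption on how the predictor was obtained. The first is a zero--one law. If circuits of size $\exp((\log N)^{o(1)})$ have a fixed positive correlation with M\"obius on $[1,N]$ for infinitely many $N$, then, for infinitely many $N$, such circuits compute M\"obius on a proportion $1-o(1)$ of $[1,N]$. The second concerns integers given by their residues modulo the first $d$ primes. In this encoding, every function that correlates with M\"obius is hard for $\TC$ under constant depth reductions. It follows that $\AC[p]$ circuits in the residues have correlation at most $d^{-1+o(1)}$ with M\"obius, and that $\ACC$ circuits in the residues are orthogonal to M\"obius unless they can compute majority.
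\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\lambda(n)=(-1)^{\Omega(n)}$ be the Liouville function, where $\Omega(n)$ counts prime factors with multiplicity. The M\"obius function $\mu$ agrees with $\lambda$ on squarefree integers and vanishes elsewhere. The M\"obius randomness law predicts that
\begin{equation}\label{eq:law}
    \sum_{n\le N}\mu(n)f(n)=o(N)
\end{equation}
for every bounded $f$ of low complexity. The case $f=1$ is the prime number theorem.

Sarnak \cite{Sarnak} conjectured \eqref{eq:law} for sequences of zero entropy, and asked whether it might hold for every $f$ computable in polynomial time. He expected that it does not, because he expected $\mu$ itself to be computable in polynomial time. Kalai proposed studying the question for weaker models of computation. For functions of the binary digits, Green \cite{Green} proved \eqref{eq:law} for $\AC$ circuits, and Bourgain proved it for parities \cite{Bourgain1} and for monotone functions \cite{Bourgain2}. See \cite{KKV} for a recent account, with conjectures for larger classes.

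The same question arises in machine learning. Lowry-Duda \cite{LD} trained transformers on the residues of $n$ modulo small primes and found that they could not guess the sign of $\mu(n)$. He posed the challenge of reaching $51\%$ accuracy from any efficiently computable input. Pozdnyakov \cite{Poz} proved that kernel methods, noisy gradient descent and correlational statistical query algorithms fail to learn $\mu$ from residues or from base $p$ digits, provided that they are equivariant under a suitable group. He pointed out that a transformer with learned embeddings, trained by stochastic gradient descent, escapes these hypotheses, and he expected it to fail as well.

In this paper we make no assumption on the training procedure. We ask what a successful predictor would allow one to compute.

\subsection{Sample results for neural networks}

Write $[N]=\{1,\ldots,N\}$, with the uniform probability measure. A model is a function $F:[N]\to\R$. We say that $F$ has \emph{advantage} $\delta$ if it improves on the zero function by $\delta$ in mean square error:
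\[
    \norm{\mu-F}_2^2\le\norm{\mu}_2^2-\delta .
\]
A sequence of models is \emph{efficient} if a Boolean circuit of size $(\log N)^{O(1)}$ computes the binary expansion of $F(n)$ from that of $n$. This covers the usual architectures at polynomial size and precision, with any efficiently computable tokenization and with weights found by any method.

\begin{thm}\label{thm:nn}
Fix $\delta>0$, and suppose that efficient models have advantage $\delta$ for infinitely many $N$. Then each of the following holds for infinitely many $\ell$.
\begin{enumerate}
    \item A circuit of size $\exp(\ell^{o(1)})$ computes $\mu(n)$ for a proportion $1-o(1)$ of $n\le 2^\ell$.
    \item A circuit of size $\ell^{O(1)}$ tells a random product of two primes from a random product of three primes with probability $1-o(1)$. Here the products are at most $2^\ell$ and the primes exceed $2^{\ell/4}$.
\end{enumerate}
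\end{thm}

For comparison, the fastest known way to do either task is to factor, and the number field sieve takes heuristic time $\exp(\ell^{1/3+o(1)})$. The same conclusions follow from $51\%$ accuracy on squarefree integers. Thus a solution of Lowry-Duda's challenge at arbitrarily large scales would compute $\mu$ almost everywhere far faster than we know how to factor.

Now let $p_1<\cdots<p_d$ be the first $d$ primes and put $X_d=p_1\cdots p_d$. As in \cite{Poz}, we present $n\in[X_d]$ by its residues $n\bmod p_i$. Each residue may be written in any way as a string of at most $p_i$ bits, for example in binary or as a one-hot vector. We call this the \emph{residue encoding}.

\begin{thm}\label{thm:nn_residue}
Fix $\delta>0$ and let $d$ be large. Suppose that a model $F$ in the residue encoding has advantage $\delta$. Then the majority of $\gg\delta d$ bits is computed by a circuit of constant depth and size $d^{O(1)}$, made of AND, OR and NOT gates and of gates that compare $F$ with a fixed threshold.
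\end{thm}

So an architecture that cannot count cannot predict $\mu$ from residues, whatever its weights.

\subsection{Summary of results}

A \emph{predictor} is a function $f:[N]\to\{-1,1\}$, and its correlation is
\[
    \rho(f)=\Bigl|\frac1N\sum_{n\le N}\mu(n)f(n)\Bigr| .
\]
Circuits are nonuniform; see Section~\ref{ssec:circuits} for our conventions. Our first main result is a zero--one law.

\begin{thm}\label{thm:zero_one}
The following are equivalent.
\begin{enumerate}
    \item For some $\delta>0$ and infinitely many $N$, a circuit of size $\exp((\log N)^{o(1)})$ computes a predictor on $[N]$ with correlation at least $\delta$.
    \item For infinitely many $\ell$, a circuit of size $\exp(\ell^{o(1)})$ computes $\lambda$ on a proportion $1-o(1)$ of $[2^\ell]$.
    \item Statement \textup{(2)} holds with $\mu$ in place of $\lambda$.
\end{enumerate}
\end{thm}

The best limiting correlation attainable by circuits of this size is therefore either $0$ or the maximum possible value $6/\pi^2$. In particular, \eqref{eq:law} holds for all polynomial size circuits, and Sarnak's question has a positive answer, as soon as there is an $\varepsilon>0$ such that circuits of size $\exp(\ell^\varepsilon)$ get $\lambda$ wrong on a proportion $\varepsilon$ of $[2^\ell]$ for all large $\ell$.

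The superpolynomial size in Theorem~\ref{thm:zero_one} is spent on trial division. For integers without small prime factors the reduction has polynomial size and constant depth.

\begin{thm}\label{thm:rough}
Fix an integer $u\ge2$ and let $N$ be large in terms of $u$. Let $f$ be a predictor on $[N]$ with $\rho(f)\ge\delta>0$. There is an integer $\ell$ with $(\log N)^{1/4}\le\ell\le(\log N)^{1/2}$, and a threshold circuit with $f$-gates, of constant depth and size $(\ell/\delta)^{O(1)}$, which computes $\lambda(a)$ for all but
\[
    O_u\Bigl(\frac{1}{\delta^2\log\ell}\cdot\frac{2^\ell}{\ell}\Bigr)
\]
of the integers $a\le2^\ell$ whose prime factors all exceed $2^{\ell/u}$.
\end{thm}

For fixed $\delta$ there are far fewer exceptions than primes. Hence a predictor in $\TC$ would tell primes from products of two large primes in $\TC$, with probability $1-o(1)$, at infinitely many lengths. We know of no parallel algorithm for this task. Transformers of constant depth and logarithmic precision lie in $\TC$ \cite{MS}.

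Our second main result says that, in the residue encoding, M\"obius randomness can fail only for circuits that are strong enough to compute majority.

\begin{thm}\label{thm:majority}
There is an absolute constant $c>0$ with the following property. Fix $A>0$ and let $d$ be large in terms of $A$. Let $f$ be a predictor on $[X_d]$, in the residue encoding, with $\rho(f)\ge\delta\ge(\log d)^{-A}$. Then for $1\le m\le c\delta d$, the majority of $m$ bits is computed by a circuit of AND, OR, NOT and $f$-gates of depth $O_A(1)$ and size $d^{O_A(1)}$.
\end{thm}

\begin{cor}\label{cor:acc}
Let $f_d$ be predictors computed from the residue encoding by a family of $\ACC$ circuits, and fix $A>0$. If $\ACC\ne\TC$, then $\rho(f_d)<(\log d)^{-A}$ for infinitely many $d$. If no family of $\ACC$ circuits computes majority at infinitely many input lengths, then this bound holds for all large $d$.
\end{cor}

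For $\AC[p]$ the necessary circuit lower bounds are known, and the same reduction gives a rate.

\begin{thm}\label{thm:poly}
Let $d\ge2$ and let $f$ be a predictor on $[X_d]$.
\begin{enumerate}
    \item Suppose that $f=(-1)^P$, where $P$ is a polynomial of degree at most $D\ge1$, over any field, in the bits of the residue encoding, and $P$ takes the values $0$ and $1$ on all encodings. Then
    \[
        \rho(f)\ll\frac{D^2\log d}{d}.
    \]
    \item Suppose that $f$ is computed from the residue encoding by a circuit of depth $h$ and size $S\ge d$ with AND, OR, NOT and $\mathrm{MOD}_p$ gates, where $p$ is prime. Then
    \[
        \rho(f)\ll_{p,h}\frac{(\log S)^{2h}\log d}{d}.
    \]
\end{enumerate}
\end{thm}

\subsection{Number-theoretic input}

Goldwasser and Micali \cite{GM} amplified a weak guess for quadratic residuosity by multiplying the input by random elements of known character. We would like to do the same, and recover $\lambda(a)$ from the values $\mu(b)f(ab)$. The difficulty is that the multiples of $a$ form a tiny subset of $[N]$, on which $f$ may be useless. We show that there is always a range of primes in which this rarely happens.

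Given integers $1\le k_0<k_1<\cdots<k_J$ with $J\ge1$, let $I_j$ be the set of primes in $(2^{k_{j-1}},2^{k_j}]$. Let $n_j$ be the largest divisor of $n$ whose prime factors all lie in $I_j$.

\begin{thm}\label{thm:condition}
Let $N$ be large, suppose that $k_J\le(\log N)^{1/2}$, and let $n$ be uniform in $[N]$. Let $H:[N]\to[-1,1]$ have mean at least $\delta>0$. Let $B_j$ be the set of values $a$ of $n_j$ for which $\E[H(n)\mid n_j=a]<\delta/2$. Then for some $1\le j\le J$,
\begin{equation}\label{eq:bad}
    \sum_{a\in B_j}\frac1a\ll\frac{1}{\delta^2J}\cdot\frac{k_j}{k_{j-1}}.
\end{equation}
\end{thm}

Theorem~\ref{thm:majority} rests on a different observation. In the residue encoding, multiplication by a prime $q$ modulo $X_d$ acts on each residue separately and costs nothing. For $q\nmid n$ we have $\mu(qn)=-\mu(n)$, but this relation is lost once $qn$ exceeds $X_d$ and is reduced. A predictor should therefore notice whether $n$ is small. That is a counting problem, since $n/X_d$ is congruent modulo $1$ to a sum of $d$ terms, one for each residue.

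To state this precisely, put $X=X_d$ and regard $f$ as a function on $\Z/X\Z$. Define
\[
    \Delta(f,Q)=\max_{a,b,Y}\ \Bigl|\frac1Y\sum_{n\le Y}f(an)f(bn)-\frac1X\sum_{n\le X}f(an)f(bn)\Bigr|,
\]
where $a,b$ run over units modulo $X$, and $Y$ runs over integers with $\lfloor X/Q\rfloor\le Y\le X$.

\begin{thm}\label{thm:inverse}
For every predictor $f$ on $[X_d]$ with $d\geq 2$, and all $d^{100}\le Q\le X_d$,
\[
    \rho(f)\ll\frac{\log d}{\log Q}+\Delta(f,Q)^{1/2}\log d .
\]
\end{thm}

The proof starts from the bilinear method of K\'atai \cite{Katai} and Bourgain--Sarnak--Ziegler \cite{BSZ}, with Ramar\'e's weights as in \cite{MR}. Ordinarily one then has to bound the correlations of $f(pn)$ with $f(qn)$ using the structure of $f$. We complete them to sums over $\Z/X\Z$, where they are small on average for \emph{every} $f$, once a harmless component has been removed. The reason is that small primes generate an expander on $(\Z/X\Z)^\times$. Jao, Miller and Venkatesan \cite{JMV} deduced this expansion from GRH. We obtain it from the quasi-Riemann hypothesis, recently proved by OpenAI \cite{OAI}.

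\subsection{Discussion}

The closest earlier result to Theorem~\ref{thm:majority} is due to Allender, Saks and Shparlinski \cite{ASS}. They reduced majority to primality testing and to squarefree testing in binary, and hence to computing $\mu$. Their reductions need the exact function. Ours needs only a slight correlation, and it uses the sign of $\mu$.

Some lower bound on the advantage is needed in Theorem~\ref{thm:nn}. The model which is $-1$ on primes and $0$ elsewhere is efficient, and has advantage $(1+o(1))/\log N$. So the bounds of \cite{Poz}, which rule out advantage $(\log N)^{-C}$ for every $C$, cannot extend to all efficient models.

The proof of Theorem~\ref{thm:rough} uses only multiplicativity. It remains true if both $\mu$ and $\lambda$ are replaced by any one multiplicative function with values $\pm1$, such as the functions $\lambda_S$ considered in \cite{Poz}.

We should also say what is not proved here. An unconditional proof of \eqref{eq:law} for all polynomial size circuits would show that factoring has no such circuits. Theorem~\ref{thm:zero_one} reduces \eqref{eq:law} to the hardness of computing $\lambda$, but we do not derive it from the hardness of factoring, a gap already noted by Pudl\'ak \cite{Pudlak}. Theorem~\ref{thm:majority} makes no claim about binary digits, from which the size of $n$ can be read directly. It also requires $n$ to range over all of $[X_d]$, as in \cite{Poz}, whereas the experiments of \cite{LD} use a much shorter range.

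\section{Background}

Implied constants are absolute unless indicated otherwise. When a statement holds for infinitely many $N$ or $\ell$, the $o(1)$ terms tend to zero along those values.

\subsection{Primes, characters and the M\"obius function}

We use Mertens' and Chebyshev's estimates freely. We also need the upper bound sieve \cite[Theorem 2.2]{HR}: for $2\le y\le z\le N$, the number of $n\le N$ with no prime factor in $(y,z]$ is
\begin{equation}\label{eq:sieve}
    \ll N\log y/\log z .
\end{equation}
The next result is the Kubilius model, in a form due to Tenenbaum.

\begin{thm}[\cite{Ten}]\label{thm:kubilius}
Let $2\le z\le N$ and $v=\log N/\log z$, and let $n$ be uniform in $[N]$. Let $(\xi_p)_{p\le z}$ be independent, with $\PP[\xi_p=i]=(1-1/p)p^{-i}$ for $i\ge0$. The total variation distance between $(\operatorname{ord}_p n)_{p\le z}$ and $(\xi_p)_{p\le z}$ is $O(v^{-v}+N^{-1/2})$.
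\end{thm}

Only the results on residues depend on the following theorem. Any fixed zero-free half-plane $\Re s>\sigma_0$ with $\sigma_0<1$ would serve, after changing numerical constants.

\begin{thm}[\cite{OAI}]\label{thm:qrh}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>11/12$.
\end{thm}

We use it through two standard consequences. The explicit formula \cite[Chapters 19 and 20]{Dav} and partial summation give
\begin{equation}\label{eq:primesum}
    \sum_{p\le y}\chi(p)\ll y^{11/12}(\log qy)^2
\end{equation}
for $y\ge2$ and every nonprincipal character $\chi$ modulo $q$. Littlewood's argument \cite[Sections 14.2 and 14.25]{Tit}, applied in this half-plane, gives
\begin{equation}\label{eq:mertens}
    \sum_{n\le y}\mu(n)\ll y^{12/13}.
\end{equation}

\subsection{Circuit complexity}\label{ssec:circuits}

Circuits have AND and OR gates of unbounded fan-in and NOT gates, together with any other gates that we name. Their size is the number of wires. Families of constant depth and polynomial size form the class $\AC$. Allowing $\mathrm{MOD}_q$ gates gives $\AC[q]$, and $\ACC$ is the union of these classes over fixed $q$. A threshold circuit may use majority gates, and the corresponding class is $\TC\supseteq\ACC$.

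An $f$-gate takes the encoding of $n$ and returns $f(n)$ as a bit. Integers are written in binary unless the residue encoding is specified. Comparison, multiplication and iterated addition of binary integers lie in $\TC$ \cite{CSV}.

We need three results. The first is approximate counting. The case of a general threshold follows from $\theta=0$ by padding the input with constants.

\begin{thm}[\cite{AB}]\label{thm:ajtai}
Fix $B>0$. For all $T\ge2$ and $\theta\in\R$ there is a circuit of depth $O_B(1)$ and size $T^{O_B(1)}$ which, given $T$ signs, accepts if their mean is at least $\theta+(\log T)^{-B}$ and rejects if their mean is at most $\theta-(\log T)^{-B}$.
\end{thm}

\begin{thm}[\cite{Raz,Smo}]\label{thm:RS}
Let $p$ be prime and $0<\varepsilon\le1/2$. For a circuit of depth $h$ and size $S$ with $\mathrm{MOD}_p$ gates, and any distribution on its inputs, there is a $\{0,1\}$-valued polynomial over $\mathbb F_p$ of degree $O_{p,h}((\log(S/\varepsilon))^h)$ which agrees with the circuit with probability at least $1-\varepsilon$.
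\end{thm}

The third is a recent bound of Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola. For $s$ odd, split $x\in\{0,1\}^{rs}$ into $r$ blocks of length $s$. Let $\Phi_{r,s}(x)$ be the product, over the blocks, of the sign of the sum of $1-2x_i$ in that block.

\begin{thm}[{\cite[Theorem 1]{CHLLTV}}]\label{thm:xor}
Let $P$ be a polynomial of degree at most $D$ over any field, which is $\{0,1\}$-valued on $\{0,1\}^{rs}$. Then for uniform $x$,
\[
    \bigl|\E_x\,\Phi_{r,s}(x)(-1)^{P(x)}\bigr|\le(4D/\sqrt s)^r .
\]
\end{thm}

\subsection{From models to predictors}

\begin{lem}\label{lem:threshold}
For $t\in(-1,1)$, let $f_t(n)=1$ if $F(n)>t$ and $f_t(n)=-1$ otherwise. If $F$ has advantage $\delta$, then $\rho(f_t)\ge\delta/2$ for some $t$.
\end{lem}

\begin{proof}
Let $\widetilde F$ be $F$ clipped to $[-1,1]$. Clipping does not increase the distance to $\mu$, so $2\langle\mu,\widetilde F\rangle\ge\delta+\lVert\widetilde F\rVert_2^2\ge\delta$. Since $\widetilde F$ is the average of $f_t$ over $t\in(-1,1)$, the lemma follows.
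\end{proof}

\section{Amplifying a weak predictor}

In this section we assume Theorem~\ref{thm:condition} and deduce Theorems~\ref{thm:nn}, \ref{thm:zero_one} and \ref{thm:rough}. Throughout, $L=\log N$.

\subsection{One range of primes}

\begin{prop}\label{prop:amplify}
Let $N$ be large, let $k_J\le L^{1/2}$, and let $f$ be a predictor on $[N]$ with $\rho(f)\ge\delta>0$. There are an index $1\le j\le J$ and a threshold circuit $C$ with $f$-gates, of constant depth and size $(L/\delta)^{O(1)}$, with the following property. If $E$ is the set of $a\le2^{k_j}$ which have no prime factor up to $2^{k_{j-1}}$ and satisfy $C(a)\ne\lambda(a)$, then
\[
    \sum_{a\in E}\frac1a\ll\frac1{\delta^2J}\cdot\frac{k_j}{k_{j-1}}.
\]
\end{prop}

\begin{proof}
Replacing $f$ by $-f$ if necessary, we may assume that $H=\mu f$ has mean at least $\delta$. Take $j$ and $B_j$ from Theorem~\ref{thm:condition}. Put $z=2^{k_j}$, so that $z=N^{o(1)}$. Call $a\le z$ \emph{good} if its prime factors all lie in $I_j$ and $a\notin B_j$. Such an $a$ is a value of $n_j$, as we see by taking $n=a$. By \eqref{eq:bad}, it is enough to find a circuit that is correct on every good $a$.

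Fix a good $a$, and let $M$ be the power of two with $N/a\le M<2N/a$. For $b\in[M]$, define
\[
    Z_a(b)=\begin{cases}
        \mu(b)f(ab)&\text{if $ab\le N$ and $b$ has no prime factor in $I_j$},\\
        0&\text{otherwise}.
    \end{cases}
\]
The integers $n\le N$ with $n_j=a$ are exactly the products $ab$ in the first case, and there $a$ and $b$ are coprime. Therefore
\[
    \mu(a)\sum_{b\le M}Z_a(b)=\sum_{\substack{n\le N\\ n_j=a}}H(n)\ge\frac\delta2\,\#\{n\le N:n_j=a\}\gg\frac{\delta M}{L}.
\]
In the last step we counted only those $b$ which are primes in $(z,N/a]$. In particular $\mu(a)\ne0$, so $\mu(a)=\lambda(a)$. We obtain
\[
    \lambda(a)\,\E_{b\in[M]}Z_a(b)\ge\gamma,
\]
where $\gamma\gg\delta/L$ does not depend on $a$.

Let $T=\lceil4L/\gamma^2\rceil$. For each power of two $M<2N$, choose $b_{M,1},\ldots,b_{M,T}$ independently and uniformly from $[M]$. For a good $a$ and its associated $M$, Hoeffding's inequality gives
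\[
    \PP\Bigl[\lambda(a)\sum_{i\le T}Z_a(b_{M,i})\le0\Bigr]\le e^{-T\gamma^2/2}\le N^{-2}.
\]
There are at most $N$ good $a$. We can therefore fix the lists so that this sum has sign $\lambda(a)$ for all of them.

Build into the circuit each $b_{M,i}$, its M\"obius value, and whether it has a prime factor in $I_j$. On input $a$, the circuit finds $M$ by comparing $a$ with constants. It forms the products $ab_{M,i}$ and applies $f$-gates to those which are at most $N$; the unused gates receive the input $1$. It then outputs the sign of $\sum_iZ_a(b_{M,i})$. Each step has constant depth and size polynomial in $L$ and $T$.
\end{proof}

To pass from reciprocal sums to counting, we average over the length of the input.

\begin{lem}\label{lem:length}
Let $k\ge2$ be an integer and let $E\subseteq[2^k]$. There is an integer $\ell\in(k/2,k]$ such that
\[
    \frac{|E\cap[2^\ell]|}{2^\ell}\le\frac4k\sum_{n\in E}\frac1n .
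\]
\end{lem}

\begin{proof}
There are at least $k/2$ choices of $\ell$. When we sum the left side over them, each $n\in E$ contributes at most $\sum_{2^\ell\ge n}2^{-\ell}\le2/n$.
\end{proof}

\subsection{Integers without small prime factors}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Take $k_0=\lceil L^{1/4}\rceil$ and $k_j=(2u)^jk_0$. Let $J$ be maximal with $k_J\le L^{1/2}$, so that $J\gg_u\log L$. Take $j$, $C$ and $E$ from Proposition~\ref{prop:amplify}. Lemma~\ref{lem:length} gives $\ell\in(k_j/2,k_j]$ with
\[
    |E\cap[2^\ell]|\ll_u\frac{2^\ell}{\delta^2\ell\log L}.
\]
We have $L^{1/4}\le\ell\le L^{1/2}$, so $C$ has size $(\ell/\delta)^{O(1)}$. We also have $\ell/u>k_{j-1}$. Hence $C(a)=\lambda(a)$ whenever $a\in[2^\ell]\setminus E$ and the prime factors of $a$ all exceed $2^{\ell/u}$.
\end{proof}

\subsection{The zero--one law}

\begin{proof}[Proof of Theorem~\ref{thm:zero_one}]
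Assume (1), and let $S$ be the size of the circuit for the predictor $f$. Put
\[
    k_0=\lceil\log_2(SL)\rceil=L^{o(1)}.
\]
Let $J$ be the largest integer with $k_0^{J^J}\le L^{1/2}$, so that $J\to\infty$, and set $k_j=k_0^{J^j}$. Take $j$, $C$ and $E$ from Proposition~\ref{prop:amplify}.

Given $n\le2^{k_j}$, use trial division by the primes up to $2^{k_{j-1}}$ to write $n=sa$, where $s$ is composed of these primes and $a$ is free of them. This also finds $\lambda(s)$. Output $\lambda(s)C(a)$. The answer is wrong only if $a\in E$. The set $E'$ of wrong inputs therefore satisfies
\[
    \sum_{n\in E'}\frac1n\le\prod_{p\le2^{k_{j-1}}}\Bigl(1-\frac1p\Bigr)^{-1}\sum_{a\in E}\frac1a\ll\frac{k_j}{\delta^2J}.
\]
By Lemma~\ref{lem:length}, there is an $\ell\in(k_j/2,k_j]$ for which the proportion of errors on $[2^\ell]$ is $O(\delta^{-2}J^{-1})=o(1)$. Note that $\ell\to\infty$ with $N$.

Replace each $f$-gate by the circuit for $f$. Since $S$, $L$ and $\ell$ are all at most $2^{k_0}$, the total size is at most
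\[
    2^{k_{j-1}}\ell^{O(1)}+S(L/\delta)^{O(1)}=\exp(O_\delta(k_{j-1})).
\]
Finally $k_{j-1}=k_j^{1/J}\le2\ell^{1/J}=\ell^{o(1)}$. This proves (2).

To deduce (3) from (2), output $0$ if $p^2\mid n$ for some prime $p\le\ell$, and otherwise use the circuit for $\lambda$. This adds at most $\sum_{p>\ell}p^{-2}=o(1)$ to the proportion of errors. To deduce (1) from (3), replace the output $0$ by $1$. The resulting predictor has correlation $6/\pi^2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
Lemma~\ref{lem:threshold} gives predictors of polynomial size and correlation at least $\delta/2$. The first statement now follows from Theorem~\ref{thm:zero_one}.

For the second, we claim that there are $\gg2^\ell/\ell$ products of each kind. Choose all but one of the primes from $(2^{\ell/4},2^{3\ell/10}]$, where the sum of the reciprocals of the primes is $\gg1$. If their product is $b$, there are $\gg2^\ell/(b\ell)$ choices for the last prime. Each integer is obtained at most six times, which proves the claim. Theorem~\ref{thm:rough} with $u=4$ gives a circuit of size $\ell^{O(1)}$ which computes $\lambda$ on these products with $o(2^\ell/\ell)$ exceptions.
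\end{proof}

\section{Lower bounds on predictors from residues}

In this section we assume Theorem~\ref{thm:inverse} and deduce the results on the residue encoding. We write $X=X_d$, and $|x|$ for the Hamming weight of $x\in\{0,1\}^m$.

\subsection{Encoding a Hamming weight in residues}

Call a map $\{0,1\}^m\to\Z/X\Z$ a \emph{projection} if its reduction modulo each prime dividing $X$ depends on at most one input bit. Each bit in the encoding of its value is then one of $0$, $1$, $x_i$ and $1-x_i$. A constant multiple of a projection is a projection.

\begin{lem}\label{lem:projection}
Let $Q_1,\ldots,Q_m$ be pairwise coprime divisors of $X$, each at least $W\geq1$. Let $0\le k\le m$ and $1\le Y\le X$ be integers. There is a random projection $\nu$ such that, for each $x$, the law of $\nu(x)$ is within $3mX/(WY)$ in total variation of
\begin{enumerate}
    \item the uniform law on $[Y]$, if $|x|=k$;
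    \item the uniform law on $\Z/X\Z$, if $|x|\ne k$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $t\in[0,1)$ and $y\in[Y]$ independently and uniformly. Define
\[
    a_i=\frac{X}{Q_i}\lfloor tQ_i\rfloor,\qquad \nu(x)=y-\lfloor ktX\rfloor+\sum_{i=1}^ma_ix_i .
\]
The integer $a_i$ is divisible by every prime factor of $X$ that does not divide $Q_i$. Hence $\nu$ is a projection.

Put $w=|x|-k$. Since $|a_i-tX|\le X/W$, we have
\[
    \nu(x)=y+\lfloor wtX\rfloor+e,\qquad |e|\le mX/W+2\le3mX/W,
\]
where the integer $e$ does not depend on $y$. Once $t$ is fixed, removing $e$ changes the law by at most $|e|/Y$ in total variation. If $w=0$, what remains is $y$. If $w\ne0$, then $wt$ is uniform modulo $1$. So $\lfloor wtX\rfloor$ is uniform modulo $X$, and it is independent of $y$.
\end{proof}

It follows that two values of a predictor give a test for the Hamming weight.

\begin{prop}\label{prop:test}
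There is an absolute constant $0<c\le1$ such that the following holds for large $d$. Let $f$ be a predictor on $[X]$ with $\rho(f)\ge\delta$, let $1\le m\le c\delta d$, and let $0\le k\le m$. There are a random pair of projections $(U,V)$ and real numbers $\alpha,\eta$, with $|\eta|\gg(\delta/\log d)^2$, such that
\begin{equation}\label{eq:test}
    \bigl|\E\,f(U(x))f(V(x))-\alpha-\eta\one_{|x|=k}\bigr|\le d^{-20}
    \qquad\text{for all }x\in\{0,1\}^m .
\end{equation}
\end{prop}

\begin{proof}
Let $C_0\ge50$ be an admissible implied constant in Theorem~\ref{thm:inverse}. Put $K=\lceil2C_0/\delta\rceil$ and $Q=d^K$. If $c$ is small enough, then $m(K+23)\le d/2$. We can therefore choose $m$ disjoint sets of $K+23$ primes among the $p_i$ with $d/2<i\le d$. Each of these primes is at least $2i-1\ge d$. The products $Q_1,\ldots,Q_m$ over the chosen sets are thus at least $W=d^{23}Q$. In particular $d^{100}\le Q\le X$.

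Theorem~\ref{thm:inverse} now gives
\[
    \delta\le\frac{\delta}{2}+C_0\Delta(f,Q)^{1/2}\log d,
\]
so $\Delta(f,Q)\gg(\delta/\log d)^2$. Let $a,b,Y$ attain the maximum that defines $\Delta(f,Q)$. Let $\alpha$ be the mean of $f(an)f(bn)$ on $[X]$, and let $\alpha+\eta$ be its mean on $[Y]$. Then $|\eta|=\Delta(f,Q)$.

Take $\nu$ from Lemma~\ref{lem:projection}, and set $U=a\nu$ and $V=b\nu$. Since $Y\ge X/(2Q)$, the total variation distance in that lemma is at most $6mQ/W\le6d^{-22}$. The left side of \eqref{eq:test} is at most twice this.
\end{proof}

\subsection{Majority}

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
Majority is an OR of the functions $\one_{|x|=k}$, so it suffices to compute one of these. Take $T=d^2$ independent copies $(U_i,V_i)$ of the pair in Proposition~\ref{prop:test}, and let
\[
    G(x)=\frac1T\sum_{i\le T}f(U_i(x))f(V_i(x)).
\]
We have $|\eta|\gg(\log d)^{-2A-2}$. For each $x$, Hoeffding's inequality gives
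\[
    \PP\bigl[|G(x)-\E\,G(x)|>|\eta|/10\bigr]\le2e^{-T\eta^2/200}<2^{-m}.
\]
By \eqref{eq:test} and a union bound, we can fix the projections so that
\[
    |G(x)-\alpha-\eta\one_{|x|=k}|\le|\eta|/4\qquad\text{for all }x.
\]
Each term of $G$ is the product of two $f$-gates whose inputs are literals and constants. Theorem~\ref{thm:ajtai}, with $\theta=\alpha+\eta/2$ and $B=2A+3$, decides on which side of $\theta$ the mean $G(x)$ lies. This determines whether $|x|=k$.
\end{proof}

Theorem~\ref{thm:nn_residue} follows by Lemma~\ref{lem:threshold}.

\begin{proof}[Proof of Corollary~\ref{cor:acc}]
Suppose that $\rho(f_d)\ge(\log d)^{-A}$ with $d$ large. Apply Theorem~\ref{thm:majority} with $m=\lfloor\sqrt d\rfloor$, and replace each $f_d$-gate by its circuit. We obtain a circuit for the majority of $m$ bits, of size $m^{O(1)}$, whose depth and modulus do not depend on $d$. If this happens for infinitely many $d$, then $\ACC$ circuits compute majority at infinitely many lengths. If it happens for all large $d$, then majority is in $\ACC$, and so $\ACC=\TC$.
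\end{proof}

\subsection{Polynomials of low degree}

To apply Theorem~\ref{thm:xor}, we need to know that the Hamming weight says something about $\Phi_{r,s}$.

\begin{lem}\label{lem:weight}
Let $s$ be odd and $m=rs$. For some $0\le k\le m$,
\[
    \bigl|\E_x\,\Phi_{r,s}(x)\one_{|x|=k}\bigr|\ge\frac{9^{-r}}{m+1}.
\]
\end{lem}

\begin{proof}
Write $\Phi=\Phi_{r,s}$ and $y_i=1-2x_i$. Let $\sigma$ be the elementary symmetric polynomial of degree $r$ in $y_1,\ldots,y_m$. It is a function of $|x|$, and
\[
    \norm{\sigma}_2^2=\binom{rs}{r}\le(3s)^r .
\]
The sign of each block sum has mean zero. So a monomial of $\sigma$ is orthogonal to $\Phi$ unless it has exactly one variable from each block. Writing $Z=y_1+\cdots+y_s$, we get
\[
    \langle\Phi,\sigma\rangle=(\E|Z|)^r\ge(s/3)^{r/2},
\]
since H\"older's inequality gives $\E|Z|\ge(\E Z^2)^{3/2}(\E Z^4)^{-1/2}$, and $\E Z^4\le3s^2$.

Let $\phi$ be the conditional expectation of $\Phi$ given $|x|$. Then $|\phi|\le1$ and $\langle\phi,\sigma\rangle=\langle\Phi,\sigma\rangle$. By Cauchy--Schwarz,
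\[
    \sum_{k=0}^m\bigl|\E_x\,\Phi(x)\one_{|x|=k}\bigr|=\norm{\phi}_1\ge\norm{\phi}_2^2\ge\frac{\langle\Phi,\sigma\rangle^2}{\norm{\sigma}_2^2}\ge9^{-r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We may assume that $d$ is large. For (1), put
\[
    \delta=\rho(f),\qquad r=\lceil4\log_2d\rceil,\qquad s=(144D)^2+1,\qquad m=rs .
\]
It suffices to show that $m>c\delta d$. Suppose not, so that $m\le d$ and $\delta\ge1/d$. Take $k$ from Lemma~\ref{lem:weight} and apply Proposition~\ref{prop:test}. Then
\begin{equation}\label{eq:eta}
    |\eta|\gg(d\log d)^{-2}.
\end{equation}

Fix an outcome of $(U,V)$. Let $P_1(x)$ and $P_2(x)$ be the values of $P$ on the encodings of $U(x)$ and $V(x)$. These are $\{0,1\}$-valued polynomials in $x$ of degree at most $D$. The polynomial $P_3=P_1+P_2-2P_1P_2$ is also $\{0,1\}$-valued, has degree at most $2D$, and satisfies $f(U(x))f(V(x))=(-1)^{P_3(x)}$. By Theorem~\ref{thm:xor},
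\[
    \bigl|\E_x\,\Phi_{r,s}(x)f(U(x))f(V(x))\bigr|\le(8D/\sqrt s)^r\le18^{-r}.
\]
Now average over $(U,V)$ and use \eqref{eq:test}. The constant $\alpha$ drops out because $\Phi_{r,s}$ has mean zero, and we find that
\[
    |\eta|\frac{9^{-r}}{m+1}\le18^{-r}+d^{-20}.
\]
Since $2^{-r}\le d^{-4}$ and $9^r\le16^r\le16d^{16}$, this gives $|\eta|\ll d^{-3}$, which contradicts \eqref{eq:eta}.

For (2), apply Theorem~\ref{thm:RS} with $\varepsilon=1/d$ and the uniform distribution on encodings. This replaces $f$ by a predictor as in (1) with $D\ll_{p,h}(\log S)^h$, and changes the correlation by at most $2/d$.
\end{proof}

\section{Proof of number-theoretic input}

\subsection{Conditioning on a range of primes}

The argument is a second moment estimate in the spirit of Elliott's dual form of the Tur\'an--Kubilius inequality \cite[Chapter 4]{Elliott}, with ranges of primes in place of single primes.

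\begin{proof}[Proof of Theorem~\ref{thm:condition}]
Let $\tau$ be the total variation distance in Theorem~\ref{thm:kubilius} for $z=2^{k_J}$. There $v\ge(\log N)^{1/2}$, while $J\le(\log N)^{1/2}$. So $3J^2\tau\le1$ for large $N$. Define
\[
    \beta_j=\PP[n_j\in B_j],\qquad \beta=\sum_{j=1}^J\beta_j,\qquad Z=\sum_{j=1}^J\bigl(\beta_j-\one_{n_j\in B_j}\bigr).
\]
By the definition of $B_j$, we have $\E[H\one_{n_j\in B_j}]\le\delta\beta_j/2$. Since $\E H\ge\delta$, it follows that
\[
    \E[HZ]\ge\delta\beta/2 .
\]

The sets $I_j$ are disjoint, so the $n_j$ become independent in the Kubilius model. For $i\ne j$ this gives
\[
    \bigl|\PP[n_i\in B_i,\ n_j\in B_j]-\beta_i\beta_j\bigr|\le3\tau .
\]
Hence $\E Z^2\le\beta+3J^2\tau\le\beta+1$. By Cauchy--Schwarz, $\delta^2\beta^2/4\le\beta+1$. As $\delta\le1$, we conclude that $\beta\le8/\delta^2$.

Choose $j$ with $\beta_j\le8/(\delta^2J)$. In the model, $n_j$ takes the value $a$ with probability $a^{-1}\prod_{p\in I_j}(1-1/p)$. Therefore
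\[
    \prod_{p\in I_j}\Bigl(1-\frac1p\Bigr)\sum_{a\in B_j}\frac1a\le\beta_j+\tau\le\frac9{\delta^2J}.
\]
The product is $\gg k_{j-1}/k_j$, and \eqref{eq:bad} follows.
\end{proof}

\subsection{Expansion on residues}

The rest of the paper proves Theorem~\ref{thm:inverse}. We may assume that $d$ is large. Write $X=X_d$, so that $\log X\sim d\log d$. Let $\mathcal U=(\Z/X\Z)^\times$, and split $f=f_0+g$, where
\[
    f_0(n)=\E_{u\in\mathcal U}f(un).
\]
We first show that $f_0$ can be discarded.

\begin{lem}\label{lem:principal}
We have $\sum_{n\le X}\mu(n)f_0(n)\ll X^{12/13+o(1)}$.
\end{lem}

\begin{proof}
Since $X$ is squarefree, the orbit of $n$ under $\mathcal U$ is determined by $\gcd(n,X)$, and so is $f_0(n)$. A squarefree $n$ with $\gcd(n,X)=e$ has the form $ek$ with $(k,X)=1$. Hence
\[
    \Bigl|\sum_{n\le X}\mu(n)f_0(n)\Bigr|\le\sum_{e\mid X}\Bigl|\sum_{\substack{k\le X/e\\(k,X)=1}}\mu(k)\Bigr| .
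\]
Let $\mathcal D$ be the set of positive integers whose prime factors all divide $X$. Comparing Euler products shows that $\mu(k)\one_{(k,X)=1}$ is the Dirichlet convolution of $\mu$ and $\one_{\mathcal D}$. By \eqref{eq:mertens}, the right side is
\[
    \ll\sum_{e\mid X}\sum_{v\in\mathcal D}\Bigl(\frac X{ev}\Bigr)^{12/13}=X^{12/13}\prod_{p\mid X}\frac{1+p^{-12/13}}{1-p^{-12/13}}.
\]
The product is $\exp(O(d))=X^{o(1)}$.
\end{proof}

Averaging over small primes contracts the remaining part $g$.

\begin{lem}\label{lem:expand}
Let $p_d<R\le X$, and let $\mathcal S$ be the set of primes in a subinterval of $(R,2R]$. Then
\[
    \frac1X\sum_{n\le X}\Bigl|\sum_{p\in\mathcal S}g(pn)\Bigr|^2\ll R^{11/6}(\log X)^4 .
\]
\end{lem}

\begin{proof}
The abelian group $\mathcal U$ acts unitarily on $L^2(\Z/X\Z)$ by dilation. We therefore have an orthogonal decomposition $f=\sum_\chi f_\chi$ over Dirichlet characters modulo $X$, in which $f_\chi(un)=\chi(u)f_\chi(n)$ for all $u\in\mathcal U$ and all $n$. The principal component is $f_0$. The primes in $\mathcal S$ are units, so the left side equals
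\[
    \sum_{\chi\ne\chi_0}\Bigl|\sum_{p\in\mathcal S}\chi(p)\Bigr|^2\norm{f_\chi}_2^2 .
\]
The lemma follows from \eqref{eq:primesum} and $\sum_\chi\norm{f_\chi}_2^2=1$.
\end{proof}

\subsection{Reduction to Type II sums}

Put $R_0=d^{100}>p_d$. Let $\mathcal P$ be the set of primes in $(R_0,Q]$, and let $\omega(n)$ be the number of primes in $\mathcal P$ that divide $n$. Define
\[
    w(m)=-\frac{\mu(m)}{\omega(m)+1},\qquad \widetilde\mu(n)=\sum_{\substack{pm=n\\ p\in\mathcal P}}w(m).
\]
The sum has $\omega(n)$ terms, and $\omega(m)+1\ge\omega(n)$ in each of them. So $|\widetilde\mu(n)|\le1$. Moreover $\widetilde\mu(n)=\mu(n)$, unless $\omega(n)=0$ or $p^2\mid n$ for some $p\in\mathcal P$. By \eqref{eq:sieve}, the number of exceptions up to $X$ is
\[
    \ll X\frac{\log R_0}{\log Q}+\frac X{R_0}\ll X\frac{\log d}{\log Q}.
\]
Here we used that $\log d/\log Q\gg1/d$, because $Q\le X$.

Let $R$ run over the numbers $2^iR_0<Q$ with $i\ge0$, and put $\mathcal P_R=\mathcal P\cap(R,2R]$. Using Lemma~\ref{lem:principal} and $|g|\le2$, we obtain
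\begin{equation}\label{eq:reduction}
    \sum_{n\le X}\mu(n)f(n)=\sum_RS_R+O\Bigl(X\frac{\log d}{\log Q}\Bigr),
\end{equation}
where
\[
    S_R=\sum_{m\le X/R}w(m)\sum_{\substack{p\in\mathcal P_R\\ p\le X/m}}g(pm).
\]

\subsection{Type II analysis}

For $p,q\in\mathcal P_R$, put $Y_{p,q}=\lfloor X/\max(p,q)\rfloor$. Since $|w|\le1$, Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
    S_R^2\le\frac XR\sum_{p,q\in\mathcal P_R}\ \sum_{m\le Y_{p,q}}g(pm)g(qm).
\end{equation}
We compare the inner sum with the complete mean
\[
    \Gamma(p,q)=\frac1X\sum_{n\le X}g(pn)g(qn).
\]
By the definition of $g$,
\[
    g(pm)g(qm)=\E_{u,v\in\mathcal U}\bigl(f(pm)-f(upm)\bigr)\bigl(f(qm)-f(vqm)\bigr).
\]
On expanding, we get four terms of the form $\pm f(am)f(bm)$ with $a,b\in\mathcal U$. Since $Y_{p,q}\ge\lfloor X/Q\rfloor$, the definition of $\Delta=\Delta(f,Q)$ gives
\begin{equation}\label{eq:complete}
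    \Bigl|\sum_{m\le Y_{p,q}}g(pm)g(qm)-Y_{p,q}\Gamma(p,q)\Bigr|\le4\Delta\frac XR .
\end{equation}

To sum the main terms, note that $Y_{p,q}$ counts the $m\ge1$ with $p,q\le X/m$. By Lemma~\ref{lem:expand},
\begin{equation}\label{eq:main}
    \sum_{p,q\in\mathcal P_R}Y_{p,q}\Gamma(p,q)
    =\sum_{m\le X/R}\frac1X\sum_{n\le X}\Bigl|\sum_{\substack{p\in\mathcal P_R\\ p\le X/m}}g(pn)\Bigr|^2
    \ll\frac XR\,R^{11/6}(\log X)^4 .
\end{equation}
Combining \eqref{eq:CS}, \eqref{eq:complete} and \eqref{eq:main} with $|\mathcal P_R|\ll R/\log R$, we find that
\[
    \frac{|S_R|}{X}\ll R^{-1/12}(\log X)^2+\frac{\Delta^{1/2}}{\log R}.
\]
Summed over $R$, the first term contributes $\ll R_0^{-1/12}(\log X)^2\ll1/d$. The second contributes $\ll\Delta^{1/2}\log\log X\ll\Delta^{1/2}\log d$. Inserting these bounds in \eqref{eq:reduction} gives
\[
    \rho(f)\ll\frac{\log d}{\log Q}+\Delta^{1/2}\log d,
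\]
which proves Theorem~\ref{thm:inverse}. \qed

\end{document}
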